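\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}

\title[Singular loci of coisotropic submanifolds]{On coisotropic submanifolds in contact manifolds: Structure and persistence of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular locus of a closed coisotropic submanifold $Y^k$ of a contact $(2n+1)$-manifold, for all $n+1\le k\le 2n$. We show that every connected component of corank at most one is a compact submanifold, and that corank two is already too much, even generically. In every contact manifold, the generic singular locus is a submanifold exactly when $k=2n$, and its components are submanifolds exactly when $k=n+1$ or $k=2n$. For every $k<2n$ there are Legendrian components which survive all small coisotropic perturbations. We also prove a neighborhood theorem with no restriction on $k$ or on the singularities.
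\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{2n+1},\xi=\ker\alpha)$ be a contact manifold and $Y^k\subset M$ a closed submanifold with $n+1\le k\le 2n$. Write $\lambda=\alpha|_Y$. One calls $Y$ \emph{coisotropic} if $T_pY\cap\xi_p$ is a coisotropic subspace of $(\xi_p,d\alpha)$ for every $p\in Y$. Its \emph{singular locus} is $S(Y)=\{\lambda=0\}$. Hypersurfaces are always coisotropic, and the case $k=n+1$ is that of \emph{Legendrian foliations}. Everything is $C^\infty$ unless we say otherwise.

A generic surface in a contact three-manifold has finitely many singular points. The analog in higher dimensions is asserted by Huang in \cite[Theorem 1.1]{Hua13}: a $C^\infty$-small isotopy should turn each path component of $S(Y)$ into a submanifold without boundary of dimension $2n-k$. For $k=n+1$, he later allowed components of dimension $n$ and excluded non-compact ones \cite{Hua14}. Niederkr\"uger \cite[Chapter I]{Nie13} perturbs away a closed $n$-dimensional component when the foliation induced on it is given by a closed form.

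In this note we determine, for all $n$ and $k$, which of these structural properties hold always, which hold generically, and which fail on open sets. At $p\in S(Y)$ the form $\lambda$ has an intrinsic derivative $\nabla\lambda:T_pY\to T_p^*Y$. We define the \emph{corank} of $p$ to be $\dim\ker\nabla\lambda-(2n-k)$. It is independent of $\alpha$, and we will see that it lies between $0$ and $k-n$. The first result needs no perturbation.

\begin{theorem}\label{thm:structure}
Let $Y^k\subset M^{2n+1}$ be closed and coisotropic, and let $C$ be a connected component of $S(Y)$ whose points have corank at most one. Then $C$ is a compact smooth isotropic submanifold. Either it is closed of dimension $2n-k$ and has a flat symplectic normal bundle in $Y$, or it has dimension $2n-k+1$ and possibly has boundary. If $k=n+1$, this applies to every component.
\end{theorem}

\begin{remark}
For $k=n+1$ this sharpens the result of \cite{Hua14}, which concerns path components and gives $C^1$ regularity in dimension $n$. Our proof is independent of that one. The abstract of \cite{Hua14} calls $S(Y)$ itself a compact submanifold. By Theorem \ref{thm:persist}(3) below, this can only be understood component by component.
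\end{remark}

To state the main result, let $\C(Y,M)$ be the space of coisotropic embeddings of $Y$ in $M$ with the $C^\infty$ topology. It is closed in the space of all embeddings (Lemma \ref{lem:criterion}), so it is a Baire space. A property is \emph{generic} in dimension $k$ if it holds on a residual subset of $\C(Y,M)$ for every closed $Y^k$.

\begin{theorem}\label{thm:persist}
Let $(M^{2n+1},\xi)$ be any contact manifold and let $n+1\le k\le 2n-1$. Each of the following holds throughout some nonempty open set $\U\subset\C(Y,M)$, for a suitable closed $Y^k$.
\begin{enumerate}
\item The singular locus consists of two closed Legendrian submanifolds, each diffeomorphic to $S^{k-n}\times T^{2n-k}$.
\item {\em(For $k\ge n+2$.)} Some component of the singular locus has corank at most two and is not a topological manifold, with or without boundary. Near one of its points it is homeomorphic to $\{xy=0\}\times\RR^{2n-k}$.
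\item {\em(For $k=n+1$.)} Some component of the singular locus is a Legendrian submanifold with nonempty boundary. Moreover, on a residual subset of $\U$ the singular locus has infinitely many components and is not locally connected.
\end{enumerate}
\end{theorem}

Part (2) shows that the hypothesis of Theorem \ref{thm:structure} is sharp, even after perturbation. A generic hypersurface has finitely many singular points by jet transversality, so we obtain the following. In (2) and (3), submanifolds may have boundary and components of different dimensions.

\begin{cor}\label{cor:range}
Fix a contact manifold $M^{2n+1}$ and $n+1\le k\le 2n$.
\begin{enumerate}
\item Every closed coisotropic $Y^k$ can be $C^\infty$-approximated by coisotropic submanifolds whose singular loci have only path components of dimension $2n-k$ if and only if $k=2n$.
\item The singular locus is generically a submanifold if and only if $k=2n$.
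\item Its connected components are generically submanifolds if and only if $k\in\{n+1,2n\}$.
\end{enumerate}
\end{cor}

\begin{remark}
Thus the perturbation statement of \cite[Theorem 1.1]{Hua13} is false in every case except that of hypersurfaces. The argument there adds to $\lambda$ the differential of a function chosen in one chart. That function has to be constant along the leaves of $\ker d\lambda$, and the holonomy of these leaves can prevent it from extending.
\end{remark}

\begin{remark}
We do not know whether, for $k=n+1$, the embeddings with finitely many singular components are dense, although they are not generic. We make no claim about isotopies that are not small.
\end{remark}

In spite of these singularities, the contact germ along $Y$ is always determined by $TY\cap\xi$.

\begin{theorem}\label{thm:nbhd}
Let $Y$ be a closed $k$-manifold, $n+1\le k\le 2n$, and put $q=k-n$.
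\begin{itemize}
\item {\em(Existence)} A $1$-form $\lambda$ on $Y$ is induced by a coisotropic embedding in a contact $(2n+1)$-manifold if and only if $\lambda\wedge(d\lambda)^q=0$ and the forms $\lambda\wedge(d\lambda)^{q-1}$ and $(d\lambda)^q$ have no common zero.
\item {\em(Uniqueness)} Let $\iota_j:Y\to(M_j^{2n+1},\xi_j)$, $j=0,1$, be coisotropic embeddings with $(d\iota_0)^{-1}(\xi_0)=(d\iota_1)^{-1}(\xi_1)$ at every point. Then there is a contactomorphism $\phi$ between neighborhoods of their images with $\phi\circ\iota_0=\iota_1$.
\end{itemize}
\end{theorem}

\begin{remark}
For $k=n+1$ see \cite[Theorem 1.5]{Hua13}, \cite{Hua14}, and, without conditions on the singularities, \cite[Theorems I.1.2 and I.1.3]{Nie13}. For $S(Y)=\emptyset$ see \cite[Theorem 5.14]{LOTV} and \cite[Corollary 2.26]{Sac19}; the latter paper describes the general singular case as unclear. The existence part is close to Vitagliano's embedding theorem for Dirac--Jacobi bundles \cite[Theorem 9.2]{Vit15}. Our proof is Gotay's \cite{Got82}, run in the symplectization, and we claim no novelty for the method.
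\end{remark}

Section \ref{sec:structure} contains the local theory and the proof of Theorem \ref{thm:structure}. Theorem \ref{thm:persist} is proved in Section \ref{sec:persist}, and Theorem \ref{thm:nbhd} in Section \ref{sec:nbhd}.

\section{The singular loci of coisotropic submanifolds}\label{sec:structure}

\subsection{Local structure near the singular loci}
From now on $q=k-n$ and $m=2n-k$, so that $k=m+2q$ and $n=m+q$. We often write $S$ for $S(Y)$.

\begin{lemma}\label{lem:criterion}
A submanifold $Y^k\subset M^{2n+1}$ is coisotropic if and only if $\lambda\wedge(d\lambda)^q=0$. In that case $\lambda\wedge(d\lambda)^{q-1}\neq0$ off $S$, and $(d\lambda)^q\ne0$ on $S$.
\end{lemma}

\begin{proof}
On an $(n+j)$-dimensional subspace of $\xi_p$ the form $d\alpha$ has rank at least $2j$, with equality exactly when the subspace is coisotropic. Apply this to $T_pY\cap\xi_p$, with $j=q-1$ off $S$ and $j=q$ on $S$. On $S$ one uses that $\lambda\wedge(d\lambda)^q\equiv0$ implies $(d\lambda)^{q+1}\equiv0$.
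\end{proof}

The next lemma goes back to Kupka \cite{Kup64} for $q=1$; compare \cite[Section 2]{Hua13}.

\begin{lemma}\label{lem:chart}
Let $Y$ be coisotropic. On the open set $\{(d\lambda)^q\neq0\}\supset S$, the distribution $\h=\ker d\lambda$ is an $m$-dimensional foliation. In a foliated chart $\RR^m\times\Sigma$, the form $\lambda$ is pulled back from a $1$-form on $\Sigma^{2q}$ with symplectic differential.
\end{lemma}

\begin{proof}
There $d\lambda$ is closed of constant rank $2q$. Contracting $\lambda\wedge(d\lambda)^q=0$ with a vector field $V$ tangent to $\h$ gives $\lambda(V)=0$. Hence also $\mathcal L_V\lambda=0$.
\end{proof}

Each transversal $\Sigma$ therefore carries a Liouville vector field $X$, defined by $i_Xd\lambda=\lambda$, and the holonomy of $\h$ preserves $\lambda$ and $X$. In the chart, $S=\RR^m\times\{X=0\}$, and the corank of a zero is $\dim\ker DX$. At a zero, $\mathcal L_Xd\lambda=d\lambda$ reads
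\[ d\lambda(DXu,w)+d\lambda(u,DXw)=d\lambda(u,w). \]
So $\ker DX$ is isotropic and the corank is at most $q$. In particular $S$ is locally contained in an $n$-dimensional submanifold.

\subsection{Components of corank at most one}
The proof of Theorem \ref{thm:structure} combines a distortion estimate in the spirit of Kopell \cite{Kop70} and Sacksteder \cite{Sac65} with a counting argument modeled on Haefliger's theorem on limits of compact leaves \cite{Hae62}.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The points of corank at least two form a compact set disjoint from $C$. A component of a compact Hausdorff space is the intersection of its closed and open neighborhoods. So there is a closed and open subset $S_0\subset S$ containing $C$ on which the corank is at most one.

Take a chart as in Lemma \ref{lem:chart} at a point of $S_0$. Let $X^1,\dots,X^{2q}$ be the components of $X$ in some coordinates on $\Sigma$, and let $\delta=\det DX$ in these coordinates. After reordering and shrinking, $y=(X^2,\dots,X^{2q})$ is a submersion, and we complete it to new coordinates $(x,y)$. The zeros of $X$ lie on the $x$-axis and are the zeros of $v(x)=X^1(x,0)$. Computing $dX^1\wedge\dots\wedge dX^{2q}$ in both coordinate systems shows that $v'(x)$ is $\delta(x,0)$ times a nowhere vanishing function.

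Cover $S_0$ by the interiors of finitely many compact boxes $B_i=D^m\times T_i\times D^{2q-1}$ in such charts, where $T_i$ is an interval of the $x$-axis and $B_i\cap S\subset S_0$. Let $K_i\subset T_i$ be the zero set of $v$, let $K=\bigsqcup K_i$, and let $\pi_i:S_0\cap B_i\to K_i$ be the projection. A \emph{gap} is a component $J$ of some $T_i\setminus K_i$ with both endpoints in $K_i$. Put $\kappa(J)=\max_{x\in\bar J}|\delta(x,0)|$. Since $v$ vanishes at the ends of $J$ and not inside, Rolle's theorem and the mean value theorem give
\begin{equation}\label{eqn:gap}
0<\kappa(J)\le c|J|,\qquad \max_J|v|\le c|J|\,\kappa(J).
\end{equation}
Here and below $c$ denotes constants independent of $J$.

Next we encode the holonomy. Near $p\in S_0\cap B_i\cap B_j$, the two transverse projections differ by a local diffeomorphism $g$ that preserves $X$. Let $z=\pi_i(p)$, and let $\bar g(x)$ be the $x$-coordinate of $g(x,0)$. Suppose $z$ is not an isolated zero. As $g$ maps zeros to zeros, $Dg(z)$ preserves the direction of the axis, so $\bar g'(z)\ne0$. The same holds for $g^{-1}$. On a small closed interval around $z$, the map $\bar g$ is thus a diffeomorphism matching the zeros in this interval with the zeros in its image. Replace the interval by the convex hull $A_g$ of those of its points that lie in $K_i\cap\bar g^{-1}(K_j)$. If $z$ is an isolated zero, put $A_g=\{z\}$.

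In both cases $\bar g$ is monotone on $A_g$, and $\bar g(K_i\cap A_g)=K_j\cap\bar g(A_g)$. Moreover $\pi_i(p')\in A_g$ and $\pi_j(p')=\bar g(\pi_i(p'))$ for all $p'\in S_0\cap B_i\cap B_j$ near $p$. By compactness, finitely many such $g$ account for all points of all the sets $S_0\cap B_i\cap B_j$. We call these maps, together with those obtained from their inverses, the \emph{moves}. A move sends the gaps in $A_g$ bijectively to the gaps in $\bar g(A_g)$. Two gaps are in the same \emph{class} if a sequence of moves takes one to the other.

\begin{claim}\label{claim:finite}
Every class of gaps is finite.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:finite}]
Differentiating $X\circ g=Dg\cdot X$ shows that $DX\circ g$ is conjugate to $DX$ up to an error $O(|X|)$. Hence $\delta\circ g=\delta+O(|X|)$. The $y$-coordinate of $g(x,0)$ is bounded by $|X(g(x,0))|\le c|v(x)|$. Therefore
\[ |\delta(\bar g(x),0)-\delta(x,0)|\le c|v(x)|\qquad(x\in A_g). \]
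With (\ref{eqn:gap}) this gives $\kappa(\bar gJ)\ge(1-c|J|)\,\kappa(J)$ for each gap $J\subset A_g$.

There are finitely many moves. So by K\"onig's lemma an infinite class contains a sequence of distinct gaps $J_0,J_1,\dots$, each obtained from the previous one by a move. They are disjoint, so $\sum|J_j|<\infty$. Discarding initial terms, we may assume $c|J_j|<1/2$ for all $j$. Then
\[ \kappa(J_j)\ge\kappa(J_0)\prod_{l\ge0}(1-c|J_l|)>0 \]
for all $j$. This contradicts $\kappa(J_j)\le c|J_j|\to0$.
\end{proof}

\begin{claim}\label{claim:count}
Each $\pi_i(C\cap B_i)$ meets only finitely many components of $K_i$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:count}]
For a class $O$ and $z\in K_j$, let $N_O(z)$ be the number of gaps of $O$ in $T_j$ to the left of $z$. By Claim \ref{claim:finite} this is a locally constant function on $K$. For each move there is a sign $\varepsilon_g$, independent of $O$, and an integer $e_g(O)$ such that
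\[ N_O(\bar gz)=\varepsilon_gN_O(z)+e_g(O)\qquad(z\in K\cap A_g). \]
The vectors $e(O)=(e_g(O))_g$ lie in a finite-dimensional real vector space. Choose classes $O_1,\dots,O_r$ whose vectors span all the others.

Suppose the claim fails for $i$. Then there are $z_1<z_2<z_3$ in $\pi_i(C\cap B_i)$, in different components of $K_i$, with none of the finitely many gaps of $O_1,\dots,O_r$ between them. Let $O$ be the class of a gap in $(z_1,z_2)$ and $O'$ that of a gap in $(z_2,z_3)$. Write $e(O)+e(O')=\sum a_le(O_l)$ and put
\[ \Phi=N_O+N_{O'}-\sum a_lN_{O_l}. \]
Then $\Phi(\bar gz)=\varepsilon_g\Phi(z)$. So the functions $|\Phi|\circ\pi_j$ fit together to a locally constant function on $S_0$, which is constant on $C$. But $\Phi(z_1)<\Phi(z_2)<\Phi(z_3)$, and three distinct real numbers cannot have the same absolute value.
\end{proof}

Since $C$ is a component of $S$, Claim \ref{claim:count} says that $C\cap B_i$ is the product of $D^m$ with a finite union of points and closed intervals of the axis. So $C$ is a smooth submanifold, modeled locally on $\RR^m$, on $\RR^{m+1}$ or on a half-space in $\RR^{m+1}$. It is compact and connected, and it is isotropic because $\lambda$ vanishes on it. If it has dimension $m$, it is a leaf of $\h$, and the linearized holonomy is a flat connection on its normal bundle that preserves $d\lambda$. Finally, for $k=n+1$ the corank is at most $q=1$.
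\end{proof}

\section{Persistent singular loci}\label{sec:persist}

In this section $m\ge1$. The idea is that the singular locus of a perturbed submanifold is the zero set of a vector field commuting with a holonomy diffeomorphism, and that such vector fields are severely constrained.

\subsection{The models and their perturbations}\label{subsec:model}
Let $\Lambda$ be $S^q$ or $T^q$, and let $f$ be a diffeomorphism of $\Lambda$ isotopic to the identity. Let $L$ be the product of the mapping torus of $f$ with $T^{m-1}$. It fibers over $T^m$ and carries the suspension foliation $\G$, whose holonomy is $f$ along the first circle and trivial along the others. Since $L\cong\Lambda\times T^m$, we may embed $L$ as a hypersurface in $\RR^{n+1}$.

Let $V\subset T^*L$ be the annihilator of $T\G$. It fibers over $T^m$ with fiber $T^*\Lambda$, and the canonical form $\lambda_V$ is locally the pull-back of $p\,dx$ from $T^*\Lambda$. In the unit cotangent bundle $S^*\RR^{n+1}$, with its canonical contact form $\alpha$, put
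\[ Y=\{\text{unit covectors at points of $L$ that vanish on }T\G\}. \]
This is an $S^q$-bundle over $L$, so it is closed of dimension $k$. Restriction of covectors to $TL$ is a map $\rho:Y\to V$ folding $Y$ onto the unit disk bundle, and $\alpha|_Y=\rho^*\lambda_V$. So $Y$ is coisotropic by Lemma \ref{lem:criterion}. Its singular locus consists of two copies $L_\pm$ of $L$, and $\rho$ identifies the open hemisphere bundle around each of them with the open unit disk bundle of $V$. For $q=1$ this is the local model of \cite[Chapter I]{Nie13}.

We have $S^*\RR^{n+1}\cong J^1S^n$, and any compact subset of $J^1S^n$ can be contracted into a given neighborhood of the zero section. Using a Legendrian sphere in a Darboux ball, any relatively compact open subset of $S^*\RR^{n+1}$ therefore embeds in any contact $(2n+1)$-manifold. So it suffices to prove Theorem \ref{thm:persist} in $S^*\RR^{n+1}$.

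We deform $Y$ with the Reeb flow $R_t$. If $\iota$ is an embedding inducing $\lambda$ and $h$ is a function on $Y$, then
\begin{equation}\label{eqn:push}
z\mapsto R_{h(z)}(\iota(z))\quad\text{induces}\quad\lambda+dh.
\end{equation}
This is again an embedding if $h$ is $C^1$-small. The same is true if $h$ is $C^0$-small and supported in a fixed compact set on which the Reeb field is not tangent to $Y$; any compact subset of the open hemisphere bundles will do. By Lemma \ref{lem:criterion}, coisotropy is preserved if $dh\wedge(d\lambda)^q=0$.

In particular, a function $h$ on $T^*\Lambda$ invariant under the cotangent lift of $f$ defines a function on $V$, and hence on $Y$. Under the above smallness conditions we get a coisotropic embedding $Y_h$. Its Liouville field on the fiber is
\begin{equation}\label{eqn:X}
X_h=-\frac{\p h}{\p p}\,\p_x+\Big(p+\frac{\p h}{\p x}\Big)\p_p .
\end{equation}
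If $h=-p(v)$ near the zero section, where $v$ is an $f$-invariant vector field, then $X_h$ is tangent to the zero section and equals $v$ there.

We use the following case of the fundamental theorem on normally hyperbolic manifolds, always with $r=10$.

\begin{theorem}[{\cite[Theorem 4.1]{HPS77}}]\label{thm:NH}
Let $\Phi^t$ be the iterates of a $C^r$ diffeomorphism or the flow of a $C^r$ vector field. Let $N_0$ be a closed invariant $C^r$ submanifold which is \emph{$r$-normally expanded}: $TN_0$ has a continuous invariant complement $E$, and for some $t>0$ and all $z\in N_0$,
\[ \|D\Phi^{-t}|_{E_{\Phi^tz}}\|\cdot\max\big(1,\|D\Phi^t|_{T_zN_0}\|\big)^r<1. \]
Then $N_0$ has a neighborhood $U$ such that, for every $C^r$-close system, the points whose forward orbit stays in $U$ form an invariant $C^r$ submanifold $N$ that is $C^r$-close to $N_0$. Moreover $U$ is invariantly fibered by $C^r$ strong unstable disks $W(x)$, $x\in N$. They are transverse to $N$ and depend continuously on $x$ and on the system. The points of $W(x)$ are characterized by the fact that their backward orbits approach that of $x$ at the exponential rate of $E$, which is faster than the rates along $N$.
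\end{theorem}

By these characterizations, $N$ contains all fixed points in $U$. Also, a smooth embedding that commutes with the perturbed system and maps $N$ into $U$ preserves $N$ and, near $N$, permutes the disks. The same holds for $C^r$ embeddings.

\begin{lemma}\label{lem:reduce}
Suppose that $h=-p(v)$ near the zero section, where $v$ is $f$-invariant and $C^1$-small. Let $\tilde Y$ be a coisotropic embedding sufficiently $C^\infty$-close to $Y_h$. Near $L_+$ its foliation $\h$ is transverse to the fibers over $T^m$. On the fiber over $0$, let $X$ be its Liouville field and $F_1,\dots,F_m$ the holonomy maps along the $m$ circles. Then $X$ and the $F_i$ preserve a $C^{10}$ submanifold $N$, close to the zero section, which contains all zeros of $X$ in a fixed neighborhood $U$ of the zero section. Identifying $N$ with $\Lambda$ by projection, $\tilde f=F_1|_N$ and $\tilde v=X|_N$ are $C^{10}$-close to $f$ and $v$, and $\tilde f_*\tilde v=\tilde v$. The same holds near $L_-$.
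\end{lemma}

\begin{proof}
The perturbed $d\lambda$ is still nondegenerate on the fibers near $L_+$. So Lemma \ref{lem:chart} applies, and $X$ and the $F_i$ are $C^\infty$-close to their counterparts for $Y_h$. By (\ref{eqn:X}), the flow of $X_h$ expands the cotangent fibers at rate $1+O(\|v\|_{C^1})$, while its rates along the zero section are $O(\|v\|_{C^1})$. Now apply Theorem \ref{thm:NH}, noting that the $F_i$ preserve $X$.
\end{proof}

Near $L_+$, the singular locus of $\tilde Y$ is obtained by transporting $\{\tilde v=0\}$ along $\h$. In particular it is locally $\{\tilde v=0\}\times\RR^m$.

\begin{exam}
Take $\Lambda=T^q$ and $f=\id$. Any closed set $Z\subset T^q$ is the zero set of a small vector field $v$, and for $h=-p(v)$ the singular locus of $Y_h$ consists of two copies of $Z\times T^m$. So without an assumption on the corank there is no analog of Theorem \ref{thm:structure}.
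\end{exam}

\subsection{Legendrian components}
We need a diffeomorphism that robustly preserves no nonzero vector field. The phenomenon, and the method of comparing linearizations at a sink and a source, are due to Kopell \cite{Kop70} and were extended to higher dimensions in \cite{And76,PY89}. We give a direct proof of what we use.

Let $g$ be a $C^2$ diffeomorphism with a fixed point $0$ such that $A=Dg(0)$ satisfies $\|A^{-1}\|\,\|A\|^2<1$. On compact subsets of the basin of $0$, the maps $A^{-j}g^j$ converge in $C^1$ at a geometric rate, locally uniformly in $g$. The limit $H$ satisfies $DH(0)=\id$ and $H\circ g=AH$. So it is a local diffeomorphism, and it depends continuously on $g\in C^2$. If $w$ is a $g$-invariant $C^2$ vector field, then $w(0)=0$ and $B=Dw(0)$ commutes with $A$. Hence
\begin{equation}\label{eqn:linear}
DH(x)\,w(x)=\lim_{j\to\infty}A^{-j}w(g^jx)=BH(x).
\end{equation}
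That is, $w=H^*B$ on the basin, where $B$ is regarded as a linear vector field.

Let $Q\subset\RR^q$ be a small closed cube centered at $(1,0,\dots,0)$. Let $P$ be a slightly larger open cube such that the sets $2^j\bar P$, $j\in\mathbb Z$, are disjoint. Let $\psi$ be the time-one map of a vector field $\chi\,\p_{x_1}$, where $\chi$ is positive on the interior of $Q$ and zero elsewhere. Define $f_0(x)=\psi(x/2)$ on $S^q=\RR^q\cup\{\infty\}$.

\begin{lemma}\label{lem:rigid}
A diffeomorphism $g$ that is $C^2$-close to $f_0$ preserves no nonzero $C^2$ vector field. If $q=1$ and $g$ is only assumed close to $f_0$ near the arc $[0,\infty]$, then every invariant $C^2$ vector field vanishes on the corresponding arc between the sink and the source of $g$.
\end{lemma}

\begin{proof}
The map $g$ has a sink near $0$ and a source near $\infty$, whose basins cover $S^q$ (respectively, the arc). Let $H_0$ and $H_\infty$ be the linearizations of $g$ and $g^{-1}$ at these points, using the chart $\sigma(x)=x/|x|^2$ at infinity. By (\ref{eqn:linear}), an invariant vector field is determined by a pair of matrices $(B,B')$ satisfying
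\[ H_0^*B=H_\infty^*B'\quad\text{on }P. \]
This is a linear system in finitely many unknowns which depends continuously on $g$. It therefore suffices to show that it has only the zero solution for $g=f_0$.

For $f_0$ we have $H_0=\id$ and $H_\infty=\sigma\circ\psi^{-1}$ on $P$, so the system reads $B=\psi_*\sigma^*B'$. On $P\setminus Q$ this gives $B=\sigma^*B'$, and by analyticity the same holds on $P$. Thus $\psi_*B=B$. For small times the flow of $B$ then preserves the support $Q$ of $\psi$, and so it fixes the vertices of $Q$. They span $\RR^q$. Hence $B=0$ and $B'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:persist}(1)]
Take $\Lambda=S^q$, $f=f_0$ and $h=0$. For $\tilde Y$ close to $Y$, all singular points lie near $L_+\cup L_-$. By Lemmas \ref{lem:reduce} and \ref{lem:rigid}, $\tilde v=0$. So near $L_\pm$ the singular locus is a $C^1$-small graph over $L_\pm$. It is an $n$-manifold locally contained in a smooth $n$-dimensional submanifold, hence it is smooth. It is Legendrian because $\lambda$ vanishes on it.
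\end{proof}

\subsection{Components that are not manifolds}

\begin{proof}[Proof of Theorem \ref{thm:persist}(2)]
Here $q\ge2$. Take $\Lambda=T^q$ with angular coordinates $(x,y,y_3,\dots,y_q)$. Let $f$ be the time-one map of $(2+\cos x)\sin y\,\p_y$, and let
\[ v=\epsilon\sin x\sin y\,\p_y+\epsilon'\sum_{j\ge3}\sin y_j\,\p_{y_j},\qquad 0<\epsilon\ll\epsilon'\ll1. \]
Then $v$ is $f$-invariant. Put $h=-p(v)$ and let $\tilde Y$ be close to $Y_h$.

If $q>2$, the torus $T^2\times\{0\}$ is $10$-normally expanded by the flow of $v$. By Theorem \ref{thm:NH}, a nearby torus is invariant under $\tilde v$ and $\tilde f$, and contains all nearby zeros of $\tilde v$. We restrict to this torus. Normal to it $DX$ is invertible at the zeros, so the components of the singular locus that meet it have corank at most two.

The circle $\{y=0\}$ is fixed pointwise by $f$ and is $10$-normally expanded by $f$. Applying Theorem \ref{thm:NH} once more, we get a nearby circle $\Gamma$ invariant under $\tilde f$, and hence under the flow of $\tilde v$. After a $C^{10}$-small change of coordinates, $\Gamma=\{y=0\}$ and
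\begin{align*}
\tilde f(x,y)&=\big(x+u(x)+O(y),\ e^{c(x)}y+O(y^2)\big),\\
\tilde v&=\big(a(x)+O(y)\big)\p_x+\big(b(x)y+O(y^2)\big)\p_y.
\end{align*}
Here $(u,a,b,c)$ is as $C^3$-close as we like to $(0,0,\epsilon\sin x,2+\cos x)$, with $\epsilon$ fixed.

\begin{claim}\label{claim:circle}
$u=a=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:circle}]
The lowest order terms of $D\tilde f\cdot\tilde v=\tilde v\circ\tilde f$ give
\begin{equation}\label{eqn:comm}
u'a=a(x+u)-a(x),\qquad c'a=b(x+u)-b(x).
\end{equation}
The second equation says that $c'a=\beta u$, where $\beta(x)=\int_0^1b'(x+tu(x))\,dt$. The pair $(\beta,c')$ is $C^1$-close to $(\epsilon\cos x,-\sin x)$, so it never vanishes. Hence $(a,u)=\mu\cdot(\beta,c')$ for a $C^1$ function $\mu$, and
\[ ua'-u'a=\mu^2(c'\beta'-c''\beta)\ge\tfrac{\epsilon}{2}\,\mu^2, \]
because $c'\beta'-c''\beta$ is close to $\epsilon$. On the other hand, the first equation in (\ref{eqn:comm}) and Taylor's formula give
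\[ |ua'-u'a|\le\tfrac12\|a''\|_\infty u^2\le\|a''\|_\infty\mu^2. \]
Once $\|a''\|_\infty<\epsilon/2$, this forces $\mu=0$.
\end{proof}

So $\Gamma$ consists of fixed points of $\tilde f$ and of zeros of $\tilde v$. The function $b$ has a simple zero $x_0$ near $0$. Put $z_0=(x_0,0)$. The $\p_y$-component of $\tilde v$ is $y\,\tilde b(x,y)$ with $\tilde b(x,0)=b(x)$. Thus near $z_0$ the zeros of $\tilde v$ lie in the union of $\Gamma$ and the transverse arc $\{\tilde b=0\}$.

Let $W$ be the strong unstable curve of $\tilde f$ at $z_0$. The flow of $\tilde v$ fixes $z_0$ and commutes with $\tilde f$, so $\tilde v$ is tangent to $W$. Both eigenvalues of $D\tilde v(z_0)$ vanish. Applying (\ref{eqn:linear}) to $\tilde f^{-1}|_W$ shows that $\tilde v=0$ on $W$. Therefore $W$ coincides with $\{\tilde b=0\}$ near $z_0$, and the zero set of $\tilde v$ near $z_0$ is exactly the cross $\Gamma\cup W$.

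The singular locus is thus locally the product of a cross with $\RR^m$. Its local homology in degree $m+1$ has rank three at $z_0$, so it is not a manifold there, even with boundary.
\end{proof}

\subsection{The case of Legendrian foliations}

\begin{proof}[Proof of Theorem \ref{thm:persist}(3)]
Here $q=1$ and $\Lambda=S^1$. Let $f$ agree with $f_0$ near the arc $[0,\infty]$ and with the identity near a point $x_1$ outside this arc.

Choose $\chi(p)$, supported in a small interval of positive $p$, such that $p-\chi(p)$ has a first positive zero $p_1$ and this zero is simple. Choose a $C^0$-small function $a(x)$ with $a(x_1)=0$ and $a'(x_1)=1$, and a vector field $v_1$ with $v_1(x_1)\ne0$, both supported where $f=\id$. Put
\[ h=-a(x)\chi(p)-\epsilon\,p(v_1). \]
For $\epsilon=0$, formula (\ref{eqn:X}) shows that $(x_1,p_1)$ is a hyperbolic saddle of $X_h$ with $\{x_1\}\times(0,p_1)$ as a stable separatrix. Near this segment the holonomy is trivial. Near the zero section the strong unstable disks are vertical.

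Fix a small $\epsilon>0$ and let $\U$ be a small open neighborhood of $Y_h$ in $\C(Y,S^*\RR^{n+1})$. Take $\tilde Y\in\U$ and use the notation of Lemma \ref{lem:reduce}. Let $\phi_t$ be the flow of $X$ and $\pi:U\to N$ the projection along the disks $W(x)$.

By Lemma \ref{lem:rigid}, $\tilde v$ vanishes on a nondegenerate arc of the circle $N$. It does not vanish near $x_1$. So some component of $\{\tilde v=0\}$ is a proper nondegenerate closed arc. By Theorem \ref{thm:structure}, the component of $S(\tilde Y)$ containing it is a Legendrian submanifold, and the endpoints of the arc lie on its boundary. This proves the first assertion. For the second we need three claims.

\begin{claim}\label{claim:trivial}
The common fixed set of the maps $F_i|_N$ has a component $I$ that is a proper nondegenerate closed arc. Its endpoints are zeros of $X$, and all the $F_i$ are the identity on $\pi^{-1}(I)$ near $N$.
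\end{claim}

\begin{proof}[Proof of Claim \ref{claim:trivial}]
The saddle and a compact piece of its separatrix persist. So the perturbed separatrix contains a point $z\in U\setminus N$ such that $x=\pi(z)$ is close to $x_1$; in particular $X(x)\ne0$. Each $F_i$ preserves $X$ and is close to the identity near the segment. It therefore fixes the saddle and preserves the separatrix, so $F_i(z)=\phi_s(z)$ for some small $s$.

The map $G=\phi_{-s}\circ F_i$ commutes with the flow and fixes $z_t=\phi_{-t}(z)$ for $t\ge0$. Hence it fixes $x_t=\pi(z_t)=\phi_{-t}(x)$, and so it fixes the orbit of $x$ in $N$ pointwise. Let $x_\infty$ be an accumulation point of $x_t$ as $t\to\infty$. Then $DG(x_\infty)$ is the identity on $T_{x_\infty}N$. It is also the identity on the limiting direction of the chords from $x_t$ to $z_t$, which is tangent to $W(x_\infty)$. So $DG(x_\infty)=\id$. Since $G^*d\lambda=e^{-s}d\lambda$, we get $s=0$.

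Thus all the $F_i$ fix the orbit of $x$ pointwise. Let $I$ be the component of the common fixed set containing it. It is not all of $N$, since $\tilde f\neq\id$. It is invariant under the flow, so its endpoints are zeros of $X$.

For $x'\in I$, the map $F_i$ preserves $W(x')$. Its derivative along $W(x')$ at $x'$ is $1$, because $F_i$ preserves area and is the identity on $I$. For $z'\in W(x')$ near $N$, with $z'\ne x'$, it follows that
\[ \frac{\operatorname{dist}(\phi_{-t}z',\,\phi_{-t}F_iz')}{\operatorname{dist}(\phi_{-t}z',\,\phi_{-t}x')}\longrightarrow0\qquad(t\to\infty). \]
The maps $\phi_{-t}$ contract the uniformly $C^2$ curves $W$ exponentially, so their distortion on $W(x')$ is bounded independently of $t$. Hence $F_iz'=z'$.
\end{proof}

Let $e$ be an endpoint of $I$.

\begin{claim}\label{claim:flat}
There is a smooth curve $\gamma$ through $e$, tangent to $N$ at $e$, along which $X$ vanishes to infinite order at $e$.
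\end{claim}

\begin{proof}[Proof of Claim \ref{claim:flat}]
Since $DX(e)\ne0$, there are smooth coordinates $(x,y)$ centered at $e$ in which $|X|$ is comparable to $|y|+|w(x)|$ for a smooth function $w$, as in the proof of Theorem \ref{thm:structure}. Let $\gamma=\{y=0\}$. If $w$ is flat at $0$, then $\gamma$ is tangent to $\ker DX(e)$. This kernel is $T_eN$, because the eigenvalue along $W(e)$ is nonzero, and we are done.

Otherwise $|X(z)|\ge|z-e|^\nu$ near $e$ for some $\nu$, and $e$ is an isolated zero. Let $J\subset N\setminus I$ be the orbit adjacent to $e$. Each $F_i$ preserves $J$ and commutes with the flow, so $F_i=\phi_{\tau_i}$ on $J$ for some constant $\tau_i$. If $\tau_i\neq0$, then
\[ |F_i(z)-z|\ge c|X(z)|\ge c|z-e|^\nu \]
for some $c>0$ and all $z\in J$ near $e$. But $F_i-\id$ is flat at $e$, since it is smooth and vanishes on an open set with $e$ in its closure. So every $\tau_i$ is zero, contradicting the maximality of $I$.
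\end{proof}

\begin{claim}\label{claim:create}
If $X$ has finitely many nondegenerate zeros in $U$, then an arbitrarily small coisotropic perturbation of $\tilde Y$ increases their number.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:create}]
Near $e$, the set $\pi^{-1}(I)$ contains one side of the curve $W(e)$, and $\gamma$ is transverse to $W(e)$. So there are disks $D_j\subset\pi^{-1}(I)\setminus\{e\}$ with centers $z_j\in\gamma$ tending to $e$ and radii $r_j$ comparable to $|z_j-e|$. By Claim \ref{claim:flat}, $|\lambda(z_j)|=O(r_j^\nu)$ for every $\nu$.

Let $\ell_j$ be the affine function with $\ell_j(z_j)=0$ and $d\ell_j=-\lambda(z_j)$. Let $Q_j$ be a quadratic form centered at $z_j$, with coefficients less than $e^{-1/r_j}$, such that $z_j$ is a nondegenerate zero of $\lambda+d\ell_j+dQ_j$. It exists because the relevant determinant is a nonzero polynomial in $Q_j$. Multiply $\ell_j+Q_j$ by a fixed bump function rescaled to $D_j$ and equal to $1$ near $z_j$. The resulting functions $h_j$ tend to $0$ in $C^\infty$.

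By Claim \ref{claim:trivial} the holonomy is trivial on $D_j$. So the leaves of $\h$ through $D_j$ fill out a product $D_j\times T^m$, and $h_j$ extends to a function on $Y$ supported there and constant on these leaves. The extensions still tend to $0$ in $C^\infty$, since they are pulled back by finitely many fixed holonomy projections. Also $dh_j\wedge d\lambda=0$. Thus (\ref{eqn:push}) gives coisotropic embeddings converging to $\tilde Y$. For large $j$ the disk $D_j$ misses the old nondegenerate zeros, and $z_j$ is a new one.
\end{proof}

Let $\U_l\subset\U$ be the set where $X$ has at least $l$ nondegenerate zeros in $U$. It is open, and it is dense in $\U$ by repeated use of Claim \ref{claim:create}. On the residual set $\bigcap_l\U_l$, the compact set $\{\tilde v=0\}$ has infinitely many isolated points. So $S(\tilde Y)$ is not locally connected. Its components are compact submanifolds by Theorem \ref{thm:structure}, so there must be infinitely many of them.
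\end{proof}

Corollary \ref{cor:range} follows. Statement (1) comes from Theorem \ref{thm:persist}(1), since $n>2n-k$. Statement (2) comes from Theorem \ref{thm:persist}(2) and (3), and statement (3) from Theorem \ref{thm:persist}(2) and Theorem \ref{thm:structure}.

\section{Neighborhood theorems for coisotropic submanifolds}\label{sec:nbhd}

\subsection{Existence of the contact germ}
Given a $1$-form $\lambda$ on $Y$, let $\Omega=ds\wedge\lambda+d\lambda$, viewed as a $2$-form on the vector bundle $\mathcal W=\RR\p_s\oplus TY$. We have
\[ \Omega^j=j\,ds\wedge\lambda\wedge(d\lambda)^{j-1}+(d\lambda)^j. \]
So the conditions in Theorem \ref{thm:nbhd} say exactly that $\Omega$ has constant rank $2q$. They are necessary by Lemma \ref{lem:criterion}. When they hold, $\mathcal K=\ker\Omega$ is a vector bundle of rank $2n+1-k$, over singular and nonsingular points alike.

\begin{lemma}[Existence]\label{lem:exist}
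If $\Omega$ has constant rank $2q$, there is a contact form $\alpha$ near the zero section of $\mathcal K^*$ with $\alpha|_Y=\lambda$.
\end{lemma}

\begin{proof}
Choose a bundle projection $P:\mathcal W\to\mathcal K$ and let $\pi:\mathcal K^*\to Y$ be the bundle map. Define a $1$-form $\vartheta$ on $\RR_s\times\mathcal K^*$ by $\vartheta_{(s,\zeta)}(a\p_s+u)=\zeta(P(a\p_s+\pi_*u))$. Write $\vartheta=\mu\,ds+\vartheta_0$, where $\mu$ and $\vartheta_0$ are a function and a $1$-form on $\mathcal K^*$ that vanish along $Y$. Put $\alpha=\pi^*\lambda+\vartheta_0-d\mu$. Then $\alpha|_Y=\lambda$ and
\[ d(e^s\alpha)=d\big(e^s(\pi^*\lambda+\vartheta)\big). \]
Along $\RR\times Y$ the tangent space is $\mathcal W\oplus\mathcal K^*$, and this $2$-form is $e^s$ times
\[ \big((w,\zeta),(w',\zeta')\big)\longmapsto\Omega(w,w')+\zeta(Pw')-\zeta'(Pw). \]
The latter is nondegenerate, so $\alpha$ is contact near $Y$.
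\end{proof}

The space $\mathcal K^*$ has dimension $2n+1$, and $Y$ is coisotropic in it by Lemma \ref{lem:criterion}.

\subsection{Uniqueness of the contact germ}

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $Y$ be coisotropic in $(M_0,\alpha_0)$ and in $(M_1,\alpha_1)$, both of dimension $2n+1$. Suppose that the induced forms satisfy $\ker\lambda_0=\ker\lambda_1$ at every point. Then $\id_Y$ extends to a contactomorphism between neighborhoods of $Y$.
\end{lemma}

\begin{proof}
We first show that $\lambda_1=\mu\lambda_0$ for a smooth function $\mu$. This is clear off $S$. At a point of $S$ we have $d\lambda_0\ne0$, so in a chart some coefficient $a$ of $\lambda_0$ has $da\neq0$. The corresponding coefficient $b$ of $\lambda_1$ vanishes on $\{a=0\}$, because the kernels agree. So $b=\mu a$ with $\mu$ smooth, and $\lambda_1=\mu\lambda_0$ on the dense set $\{a\ne0\}$, hence throughout the chart. The local functions $\mu$ agree, since $Y\setminus S$ is dense. By symmetry $\mu$ has no zeros. Rescaling $\alpha_1$ near $Y$, we may assume $\lambda_0=\lambda_1$.

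The bundles $\mathcal V_j=\RR\p_s\oplus TM_j|_Y$ are symplectic for $ds\wedge\alpha_j+d\alpha_j$. Both contain $(\mathcal W,\Omega)$ as a coisotropic subbundle. Choose a complement $\mathcal E$ of $\mathcal K$ in $\mathcal W$, and a Lagrangian complement of $\mathcal K$ in the symplectic orthogonal of $\mathcal E$ in each $\mathcal V_j$. This identifies both $\mathcal V_j$ with $\mathcal E\oplus\mathcal K\oplus\mathcal K^*$. So there is a symplectic isomorphism $\mathcal V_0\to\mathcal V_1$ that is the identity on $\mathcal W$. It has the form
\[ a\p_s+u\longmapsto(a+\theta(u))\p_s+Au, \]
where $A=\id$ and $\theta=0$ on $TY$. That it is symplectic means
\[ \alpha_0=A^*\alpha_1,\qquad d\alpha_0=\theta\wedge A^*\alpha_1+A^*d\alpha_1. \]

Using tubular neighborhoods, extend $\id_Y$ to a diffeomorphism $\psi$ of neighborhoods with $d\psi=A$ along $Y$. Choose a function $g$ with $g=0$ and $dg=\theta$ along $Y$. Then $\alpha_1'=e^g\psi^*\alpha_1$ satisfies $\alpha_1'=\alpha_0$ and $d\alpha_1'=d\alpha_0$ at all points of $Y$. The forms $(1-t)\alpha_0+t\alpha_1'$ are therefore contact near $Y$, and the vector field given by Gray's argument vanishes on $Y$. Composing its time-one map with $\psi$ gives the required contactomorphism.
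\end{proof}

Lemmas \ref{lem:criterion}, \ref{lem:exist} and \ref{lem:unique} together prove Theorem \ref{thm:nbhd}.

\end{document}
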